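\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{Cor}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Theorem]{Definition}

\def\th{\vartheta}
\def\eps{\varepsilon}
\def\Expect{\mathbf{E}}
\def\Prob{\mathbf{P}}
\def\Kw{K\!w}
\def\lb{\log_2}
\def\leqm{\stackrel\times\leq}
\def\geqm{\stackrel\times\geq}
\def\eqm{\stackrel\times=}

\begin{document}

\title{\bf Sharp MDL Loss Bounds for Bernoulli Sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the total expected square loss of the two-part Minimum Description
Length estimator on a countable class of Bernoulli distributions. For every
class and prior, we determine this loss up to absolute constant factors and an
additive term of the order of the true parameter's complexity. This sharpens
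the main theorem of Poland and Hutter (2006) and decides their conjecture: it
is false for general priors, and true for the prior given by Kolmogorov
complexity. For that prior, only an exponential bound was known for arbitrary
computable parameters. We show that the worst loss among parameters of
complexity at most $\kappa$ is $\kappa^{2+o(1)}$. More precisely, for
computable $f$ it is $O(\kappa^2f(\lfloor\lb\kappa\rfloor))$ if and only if
$\sum_j1/f(j)$ converges.
\end{abstract}

\section{Introduction}

A learner with a countable list of stochastic models can average their
predictions according to the posterior weights, or it can trust the model of
highest posterior weight. The first rule is the Bayes mixture. The second is
the two-part Minimum Description Length (MDL) estimator. What does it cost to
select instead of averaging?

Suppose that the true model is in the list and has prior weight $w$. The total
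expected square loss of the mixture is then $O(\ln w^{-1})$ \cite{Sol78}. That
of MDL is $O(w^{-1})$ \cite{PH04}, and Poland and Hutter \cite{PH06} showed
that this can be attained by a class of Bernoulli distributions. Their main
theorem explains when MDL does better. Let $\Kw(\th_0)=\lb w^{-1}$ be the
complexity of the true parameter $\th_0$. Let $\Delta(k)$ be the amount by
which the simplest parameter at distance about $2^{-k}$ from $\th_0$ is more
complex than the simplest parameter closer to $\th_0$. Their bound has the form
\[
 \Kw(\th_0)+\sum_k2^{-\Delta(k)}\sqrt{1+\Delta(k)}.
\]
They conjectured that the square root can be removed
\cite[Conjecture 15]{PH06}. The motivation was the \emph{universal case}, in
which the class consists of all computable parameters and $\Kw$ is Kolmogorov
complexity. There the sum above diverges. From the conjecture they derived a
polynomial bound for incompressible binary fractions, and they asked whether
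such a bound holds for all computable parameters.

We are not aware of later progress on these questions. Bounds on the
instantaneous loss, such as those of \cite{BC91}, decay no faster than $1/n$
and cannot be summed. Milovanov \cite{Mil} obtained a polynomial cumulative
bound for MDL with a tripled complexity penalty, on enumerable classes closed
under mixtures. Bernoulli classes are not closed under mixtures. Li, Mao, Teng
and Yang \cite{LMTY26} extended the bound $O(w^{-1})$ to approximate
minimization and to stronger penalties.

The present paper has three results.
\begin{enumerate}
\item We replace $2^{-\Delta(k)}\sqrt{1+\Delta(k)}$ by a quantity $\Lambda(k)$
that counts the statistically distinguishable competitors at scale $2^{-k}$.
The resulting upper bound is matched by a lower bound for every class
(Theorem \ref{th:main}).
\item The conjecture fails for general priors, by an exponential margin
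(Proposition \ref{prop:counter}). It holds in the universal case, where it is
also a lower bound up to the variance of the source and the additive term
(Theorem \ref{th:conj}).
\item In the universal case the loss is polynomial in the complexity for all
computable parameters, and the optimal exponent is two
(Theorem \ref{th:worst}). So MDL is polynomially worse than the Bayes mixture,
but not exponentially worse.
\end{enumerate}

Section \ref{secKL} contains the definitions and two lemmata. Lower and upper
bounds follow in Sections \ref{secLB} and \ref{secUB}. Section \ref{secCW}
gives the counterexample, Section \ref{secUC} is about the universal case, and
Section \ref{secDC} concludes. The three longest proofs are in the appendix.

\section{Kullback-Leibler Divergence and Occupation Times}\label{secKL}

Let $\Theta\subset[0,1]$ be countable. Each $\th\in\Theta$ has a complexity
$\Kw(\th)\geq0$ and a weight $w_\th=2^{-\Kw(\th)}$. For a binary string $x$ of
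length $n$ with a fraction $\alpha$ of ones, put
$P(x|\th)=\th^{n\alpha}(1-\th)^{n(1-\alpha)}$. The \emph{MDL estimator} is
\[
 \th^x=\arg\max_{\th\in\Theta}w_\th P(x|\th),
\]
with ties broken arbitrarily. For a set $A$, let $\Kw(A)$ be the least
complexity in $A\cap\Theta$, or $\infty$ if there is none. We assume that these
maxima and minima are attained. This is automatic under Kraft's inequality
$\sum_\th w_\th\leq1$, which we otherwise use only where stated. The data are
i.i.d.\ with parameter $\th_0\in\Theta$, and the \emph{cumulative loss} is
\[
 L(\th_0)=\sum_{n=1}^\infty\Expect(\th^{x_{1:n}}-\th_0)^2.
\]
We write $f\leqm g$ for $f=O(g)$, and use $\geqm$ and $\eqm$ accordingly.
Constants are absolute except in the universal case and where indicated.

If $\th_0=0$, then $\th^x\leq\min\{1,\Kw(0)/n\}$, so $L(0)\leqm\Kw(0)$. The
case $\th_0=1$ is symmetric. From now on let $0<\th_0<1$ and
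$v=\th_0(1-\th_0)$.

\begin{Def}[{\cite[Definitions 8 and 9]{PH06}}]
Put $J_0=[0,1)$. Let $J_k$ be the left, middle or right half of $J_{k-1}$,
taken half-open, according as the relative position of $\th_0$ in $J_{k-1}$
lies in $[0,\frac38)$, $[\frac38,\frac58)$ or $[\frac58,1)$. Put
$I_k=J_{k-1}\setminus J_k$, $\ell_k=\Kw(J_k)$, and
\[
 \Delta(k)=\max\{\Kw(I_k)-\ell_k,0\}=\Kw(I_k)-\ell_{k-1}.
\]
\end{Def}

The sequence $\ell_k$ is nondecreasing and bounded by $\Kw(\th_0)$. The
interval $J_k$ contains $\th_0$ and has length $2^{-k}$. The sets $I_k$
partition $[0,1)\setminus\{\th_0\}$. Each consists of one interval or of two
intervals of equal length, and
\begin{equation}\label{eq:dist}
 2^{-k-2}\leq|\th-\th_0|\leq2^{-k+1}\quad\text{for }\th\in I_k.
\end{equation}
The result to be improved is the following. We do not use it in our proofs.

\begin{Theorem}[{\cite[Theorem 10]{PH06}}]\label{th:old}
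$L(\th_0)\leqm1+\Kw(\th_0)+\sum_k2^{-\Delta(k)}\sqrt{1+\Delta(k)}$.
\end{Theorem}

We have inserted the two ones. The printed summand
$2^{-\Delta(k)}\sqrt{\Delta(k)}$ vanishes at $\Delta(k)=0$, which is
incompatible with \cite[Proposition 5]{PH06}.

A parameter in $I_k$ needs a sample of size about $(1+\Delta(k))v4^k$ to
overcome its excess complexity. Such a sample resolves differences of order
$2^{-k}/\sqrt{1+\Delta(k)}$. This suggests the next definition.

\begin{Def}
If $\Delta(k)<\infty$, let $m_k=\lceil\sqrt{1+\Delta(k)}\,\rceil$ and cut each
component of $I_k$ into $m_k$ half-open intervals of equal length, called
\emph{cells}. Put
\[
 \Lambda(k)=\sum_{\text{cells }Q\subset I_k}2^{\ell_{k-1}-\Kw(Q)}.
\]
If $\Delta(k)=\infty$, put $\Lambda(k)=0$. Finally, let $k_0$ be the least $k$
with $2^{-k}\leq v/16$.
\end{Def}

Clearly $k_0\geq6$, $vk_0\leqm1$, and
\begin{equation}\label{eq:Lambda}
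 2^{-\Delta(k)}\leq\Lambda(k)\leq2m_k2^{-\Delta(k)}\leqm2^{-\Delta(k)/2}.
\end{equation}

Let $D(a\|b)=a\ln\frac ab+(1-a)\ln\frac{1-a}{1-b}$ be the Kullback-Leibler
divergence, $h(a,b)=1-\sqrt{ab}-\sqrt{(1-a)(1-b)}$ the squared Hellinger
distance, and $\beta(a)=\ln\frac a{1-a}-\ln\frac{\th_0}{1-\th_0}$. Let
$p(\alpha|n)$ be the probability of observing the fraction $\alpha$ in $n$
trials.

\begin{Lemma}\label{lem:entropy}
$(i)$ If $a$ and $b$ are within $v/4$ of $\th_0$, then
$a(1-a)\in[\frac34v,\frac54v]$, $D(a\|b)\eqm(a-b)^2/v$, and
$|\beta(a)|\eqm|a-\th_0|/v$.

$(ii)$ $h(a,b)\geqm(a-b)^2/\big(b(1-b)+|a-b|\big)$ for $a\in[0,1]$,
$b\in(0,1)$.

$(iii)$ $p(\alpha|n)\geq\big(8n\alpha(1-\alpha)\big)^{-1/2}
e^{-nD(\alpha\|\th_0)}$ if $n\alpha\in\{1,\ldots,n-1\}$.
\end{Lemma}

\begin{proof}
For $(i)$, note that $t(1-t)$ is $1$-Lipschitz,
$D(a\|b)=\int_a^b\frac{t-a}{t(1-t)}dt$, and $\beta'(t)=\frac1{t(1-t)}$. For
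$(ii)$ we may assume $b\leq\frac12$. Then
$2h(a,b)\geq(\sqrt a-\sqrt b)^2\geq\frac{(a-b)^2}{2(a+b)}$ and
$a+b\leq4b(1-b)+|a-b|$. Part $(iii)$ is \cite[Lemma 3(ii)]{PH06}.
\end{proof}

The second lemma bounds the time that a log-likelihood ratio spends above a
given level. It is a standard stopping argument; a related one is used in
\cite{LMTY26}.

\begin{Lemma}\label{lem:walk}
Let $W_n$ be a random walk with i.i.d.\ increments and $W_0=0$. Suppose
$\Expect e^{W_1/2}\leq e^{-r}$ with $0<r\leq1$, and let $y$ be real.

$(i)$ $\Prob(W_n\geq y)\leq e^{-y/2-rn}$, and
$\sum_{n\geq1}\Prob(W_n\geq y)\leq r^{-1}\min\{e^{-y/2},2+|y|\}$.

$(ii)$ If also $\Expect e^{W_1}\leq e^s$ with $s\geq0$, then
$\sum_{n\leq T}\Prob(W_n\geq y)\leq2r^{-1}e^{sT-y}$.
\end{Lemma}

\begin{proof}
$(i)$ Apply Markov's inequality and sum $\min\{1,e^{-y/2-rn}\}$ over $n$.

$(ii)$ Let $\nu$ be the first $n\geq0$ with $W_n\geq y$. Given the walk up to
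time $\nu$, the expected number of $n\geq\nu$ with $W_n\geq y$ is at most
$\sum_{i\geq0}e^{(W_\nu-y)/2-ri}\leq2r^{-1}e^{W_\nu-y}$. Since $e^{W_n-sn}$ is
a nonnegative supermartingale, $\Expect[e^{W_\nu};\nu\leq T]\leq e^{sT}$.
\end{proof}

\section{Lower Bounds}\label{secLB}

We first show that every class pays for all of its occupied cells.

\begin{Theorem}\label{th:lower}
$L(\th_0)\geqm v\sum_{k\geq k_0}\Lambda(k)$.
\end{Theorem}

\begin{proof}
Only indices $k\geq k_0$ with $\Delta(k)<\infty$ matter. Call such a $k$
\emph{exposed} if $\Delta(k+j)\geq\Delta(k)/2-j$ for all $j\geq1$. If $k$ is
not exposed, move to an index $k+j$ that violates this inequality, and repeat.
Each move lowers $\Delta$ by at least one. So we reach an exposed $k^*>k$, and
by induction $\Delta(k)\geq2\Delta(k^*)+2(k^*-k)$. By (\ref{eq:Lambda}),
$\Lambda(k)\leqm2^{k-k^*}\Lambda(k^*)$. It therefore suffices to prove the bound
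with the sum restricted to exposed indices.

Fix an exposed $k$, and write $\delta=2^{-k}$, $\tau=v/\delta^2$,
$\Delta=\Delta(k)$, $m=m_k$. The cells with $\Kw(Q)>\Kw(I_k)+\lb(4m)$ contribute
at most half of $\Lambda(k)$, and we discard them. For a remaining cell $Q$, let
$\th_Q$ be its simplest element and put
\[
 y=A+\big(\Kw(Q)-\ell_{k-1}\big)\ln2,
\]
where $A\geq1$ is an absolute constant chosen below. Then $y\geq A$,
$y\geqm m^2$, and $y\leq A+O(1+\Delta)$. The log-likelihood ratio
$Z_n(\th)=\ln\frac{P(x|\th)}{P(x|\th_0)}$ satisfies
\begin{equation}\label{eq:Z}
 Z_n(\th)=n(\alpha-\th)\beta(\th)+nD(\th\|\th_0)
 =n(\alpha-\th_0)\beta(\th)-nD(\th_0\|\th).
\end{equation}
Let $R_Q$ be the set of pairs $(n,\alpha)$ with $n\alpha$ an integer such that
\[
 y\leq nD(\th_Q\|\th_0)\leq y+\sqrt y\quad\text{and}\quad
 y\leq Z_n(\th_Q)\leq y+1.
\]
By Lemma \ref{lem:entropy}, $D(\th_Q\|\th_0)\eqm1/\tau$ and
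$|\beta(\th_Q)|\eqm\delta/v$, and both quantities are less than one. Hence
$n\eqm y\tau$ on $R_Q$, and the first form of (\ref{eq:Z}) gives
\begin{equation}\label{eq:close}
 |\alpha-\th_Q|\leqm\delta/\sqrt y,
\end{equation}
with a constant independent of $A$. Choose $A$ so large that
$|\alpha-\th_Q|\leq\delta/8$. Then $\delta/8\leq|\alpha-\th_0|\leq3\delta$, and
in particular $0<\alpha<1$.

\emph{The mass of $R_Q$.} The number of admissible $n$ is
$\geqm\sqrt y\,\tau$. One additional one in the sample changes $Z_n(\th_Q)$ by
$\beta(\th_Q)$, so for each $n$ the number of admissible $\alpha$ is
$\geqm v/\delta$. By (\ref{eq:close}),
\[
 nD(\alpha\|\th_0)=Z_n(\th_Q)+nD(\alpha\|\th_Q)\leq y+O(1).
\]
Lemma \ref{lem:entropy}$(iii)$ now gives
$p(\alpha|n)\geqm e^{-y}\delta/(v\sqrt y)$. Altogether,
\begin{equation}\label{eq:mass}
 \sum_{(n,\alpha)\in R_Q}p(\alpha|n)\geqm\tau e^{-y}\eqm
 \tau2^{\ell_{k-1}-\Kw(Q)}.
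\end{equation}

\emph{The error on $R_Q$.} The estimator maximizes the score
$S(\th)=Z_n(\th)-(\Kw(\th)-\ell_{k-1})\ln2$. On $R_Q$ we have $S(\th_Q)\geq1$
and $S(\th_0)\leq0$. Let $\th\in I_{k+j}\cap\Theta$ with $j\geq1$. The second
form of (\ref{eq:Z}) gives $Z_n(\th)\leqm2^{-j}y$, and
$\Kw(\th)-\ell_{k-1}\geq\Delta(k+j)$. Since $k$ is exposed,
\[
 S(\th)\leq O\big(2^{-j}(1+\Delta)\big)-\max\{0,\Delta/2-j\}\ln2.
\]
Considering $\Delta\leq4j$ and $\Delta>4j$ separately, we see that $S(\th)<1$
once $j$ exceeds an absolute constant $j_1$. Thus $\th^x\notin J_{k+j_1}$, and
so $|\th^x-\th_0|\geqm\delta$. By (\ref{eq:mass}), the pairs in $R_Q$ cause a
loss $\geqm v2^{\ell_{k-1}-\Kw(Q)}$.

\emph{Overlaps.} A pair $(n,\alpha)$ occurs for only $O(1)$ indices $k$,
because $|\alpha-\th_0|\eqm2^{-k}$. For each $k$ it occurs for only $O(1)$
cells, by (\ref{eq:close}) and $y\geqm m^2$. Summing over $k$ and $Q$ completes
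the proof.
\end{proof}

A second source of loss is the initial period in which simple false models are
preferred.

\begin{Prop}\label{prop:bias}
If $\Theta\subset[\eps,1-\eps]$ and $\sum_\th w_\th\leq1$, then
\[
 1+L(\th_0)\geq\eps(1-\eps)\big(\Kw(\th_0)-\Kw(\Theta)\big)\ln2.
\]
\end{Prop}

\begin{proof}
Put $F_n=\max_\th\{Z_n(\th)+\ln w_\th\}$, so that $F_0=-\Kw(\Theta)\ln2$. The
maximizer at time $n$ is a candidate at time $n+1$. Hence
\[
 \Expect F_n-\Expect F_{n+1}\leq\Expect D(\th_0\|\th^{x_{1:n}})
 \leq\frac{\Expect(\th^{x_{1:n}}-\th_0)^2}{\eps(1-\eps)}.
\]
With $u_\th=w_\th/w_{\th_0}$ and $\ln(1+t)\leq\min\{t,\sqrt t\}$, we get
\[
 \Expect F_n-\ln w_{\th_0}
 \leq\sum_{\th\neq\th_0}\Expect\ln\big(1+u_\th e^{Z_n(\th)}\big)
 \leq\sum_{\th\neq\th_0}\min\big\{u_\th,\sqrt{u_\th}(1-h(\th,\th_0))^n\big\}.
\]
This tends to zero by dominated convergence. Now sum the first inequality over
$n\geq0$, and bound the square error at $n=0$ by one.
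\end{proof}

\section{Upper Bound}\label{secUB}

The main theorem states that there are no further sources of loss.

\begin{Theorem}\label{th:main}
For every countable $\Theta$, every complexity function and every
$\th_0\in\Theta\cap(0,1)$,
\[
 v\sum_{k\geq k_0}\Lambda(k)\ \leqm\ L(\th_0)\ \leqm\
 1+\Kw(\th_0)+v\sum_{k\geq k_0}\Lambda(k).
\]
Consequently,
$1+\Kw(\th_0)+L(\th_0)\eqm1+\Kw(\th_0)+v\sum_{k\geq1}\Lambda(k)$.
\end{Theorem}

The idea for the upper bound is to compare the parameters in $I_k$ with a
simple parameter very close to $\th_0$. At the relevant sample sizes, the
log-likelihood on a cell exceeds its larger endpoint value by at most a
constant. Each cell thus acts like two single competitors, to which Lemma
\ref{lem:walk}$(ii)$ applies. The comparison is not accurate enough if $\ell_k$
increases soon after $k$, but such indices cost only $O(\Kw(\th_0))$ in total.
The details are in Appendix \ref{appA}.

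By (\ref{eq:Lambda}), Theorem \ref{th:main} contains Theorem \ref{th:old}.
Under Kraft's inequality we have
$\sum_k\Lambda(k)\leq2^{\Kw(\th_0)}\sum_\th w_\th\leq2^{\Kw(\th_0)}$. So it also
contains the exponential bound, which Theorem \ref{th:old} does not. Away from
the boundary, it gives the exact order of the loss.

\begin{Cor}\label{cor:exact}
If $\Theta\subset[\eps,1-\eps]$ and $\sum_\th w_\th\leq1$, then, with constants
depending only on $\eps$,
\[
 1+L(\th_0)\eqm1+\Kw(\th_0)-\Kw(\Theta)+\sum_{k\geq1}\Lambda(k).
\]
\end{Cor}

\begin{proof}
Subtracting $\Kw(\Theta)$ from all complexities changes neither the estimator
nor $\Lambda$. Apply Theorem \ref{th:main} to the shifted complexities and
Proposition \ref{prop:bias} to the original ones.
\end{proof}

\section{Clustered Weights}\label{secCW}

The conjecture of \cite{PH06}, read under the hypotheses of Theorem
\ref{th:old}, asserts that $L(\th_0)\leqm\Kw(\th_0)+\sum_k2^{-\Delta(k)}$.
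Theorem \ref{th:lower} shows how to violate this: occupy all cells. The factor
$\sqrt\Delta$ that then appears is familiar from the error probabilities of
repeated likelihood ratio tests \cite{Lor73,Woo78}.

\begin{Prop}\label{prop:counter}
There is a class of binary fractions, with integer complexities satisfying
Kraft's inequality, that contains parameters $t_1,t_2,\ldots$ with
$\Kw(t_r)=2r+1$ and $L(t_r)\geqm2^r$, and has the following property. If
$g\geq0$ is locally bounded and $g(\Delta)=o(\sqrt\Delta)$ as
$\Delta\to\infty$, then for $\th_0=t_r$,
\[
 \sum_k2^{-\Delta(k)}g(\Delta(k))=o(2^r).
\]
For $g=1$ this sum is $O(r)$.
\end{Prop}

\begin{proof}
Put $t_r=\frac14+2^{-r-2}$, $\Kw(t_r)=2r+1$, and $d_r=4^r-1$. Perform the
interval construction for $t_r$. For each $k$ with $r+10<k\leq r+10+2^{d_r}$,
cut one component of $I_k$ into $2^r$ equal parts. Add their midpoints to the
class, each with complexity $2r+1+d_r$. Together with $t_r$, these points form
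the $r$th group. Its weight is $2^{-2r-1}(1+2^r)\leq2^{-r}$, so Kraft's
inequality holds.

Let $\th_0=t_r$, so that $k_0\leq7$. The $r$th group lies within $2^{-r-10}$ of
$t_r$, and $J_{r+10}$ meets no other group. For the $2^{d_r}$ indices above we
thus have $\Delta(k)=d_r$, $m_k=2^r$, and $\Lambda(k)=2^{r-d_r}$. For larger
$k$, $\Delta(k)=\infty$. Theorem \ref{th:lower} gives $L(t_r)\geqm2^r$, while
$\sum_k2^{-\Delta(k)}g(\Delta(k))=O(r)+g(d_r)$.
\end{proof}

So the square root in Theorem \ref{th:old} cannot be replaced by any smaller
order, even if the constant may depend on the class. On the other hand, suppose
we keep only one of the $2^r$ midpoints for each $k$. The bound of Theorem
\ref{th:old} is still of order $2^r$, but Theorem \ref{th:main} gives
$L(t_r)\leqm r$. The improvement can therefore be exponential.

\section{The Universal Case}\label{secUC}

Fix a universal prefix machine $U$; constants may now depend on $U$. The
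\emph{programs} are the inputs on which $U$ halts. They form a computably
enumerable (c.e.) prefix-free set. We read the output of a program as an
algorithm that lists a finite or infinite nested sequence of closed rational
intervals in $[0,1]$. The program \emph{computes} $\th$ if these intervals
shrink to $\th$. The proofs are the same if algorithms are required to print
binary digits. Let $\Theta$ be the set of computable reals in $[0,1]$, and let
$\Kw(\th)=K(\th)$ be the length of a shortest program computing $\th$.

We also write $K$ for the prefix complexity of finite objects. The complexity
of a rational as a real exceeds its complexity as a finite object by at most a
constant. We use the \emph{coding theorem} \cite{LV97}: if $\mu\geq0$ is a lower
semicomputable function on finite objects with $\sum_z\mu(z)<\infty$, then
$\mu(z)\leqm2^{-K(z)}$.

A program \emph{lies in} an open interval $V$ if it lists an interval contained
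in $V$. This relation is c.e., and no program lies in two disjoint intervals.
The \emph{mass} of $V$ is the sum of $2^{-|p|}$ over the programs $p$ lying in
$V$. For any set $A$, put $M(A)=\sum_{\th\in A\cap\Theta}2^{-K(\th)}$. Then
\begin{equation}\label{eq:M}
 \Lambda(k)\leq2^{\ell_{k-1}}M(I_k).
\end{equation}

Our first result proves the conjecture in the setting for which it was
intended.

\begin{Theorem}\label{th:conj}
For every computable $\th_0\in(0,1)$,
\[
 K(\th_0)+L(\th_0)\eqm K(\th_0)+v\sum_{k\geq1}2^{-\Delta(k)}.
\]
In particular, $L(\th_0)\leqm K(\th_0)+\sum_k2^{-\Delta(k)}$.
\end{Theorem}

The counterexample disappears because a cluster of competitors can be given a
short description of its own. Its centre is then as heavy as the whole cluster.
The difficulty is that clusters can be nested, so that there is not enough
weight to describe them all. Appendix \ref{appB} shows that we can describe all
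but $O(K(\th_0))$ of those relevant to $\th_0$, for all $\th_0$ at once.

We turn to bounds in terms of the complexity alone. Put
\[
 L^*(\kappa)=\max\{L(\th_0):K(\th_0)\leq\kappa\}.
\]

\begin{Theorem}\label{th:worst}
$(i)$ For all sufficiently large integers $\kappa$,
\[
 \kappa^2\ \leqm\ L^*(\kappa)\ \leqm\ \kappa^2\,2^{K(\lfloor\lb\kappa\rfloor)}.
\]
$(ii)$ Let $f$ be a computable function from the natural numbers to the
positive rationals. Then
$L^*(\kappa)=O\big(\kappa^2f(\lfloor\lb\kappa\rfloor)\big)$ if and only if
$\sum_j1/f(j)<\infty$.
\end{Theorem}

For example, $L^*(\kappa)$ is $O(\kappa^2\log\kappa\,(\log\log\kappa)^2)$, but
it is not $O(\kappa^2\log\kappa\,\log\log\kappa)$.

The upper bound rests on a version of the principle from algorithmic statistics
that many descriptions yield a simpler one \cite{VS16,Mil}. Since we cannot
form mixtures, we use the order of the real line instead.

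\begin{Lemma}\label{lem:net}
If an interval $J\subset[0,1]$ has $M(J)\geq2^{-i}$ for an integer $i\geq0$,
then $J$ contains a parameter of complexity at most $i+K(i)+O(1)$.
\end{Lemma}

\begin{proof}
Put $\eps=2^{-i-3}$. We maintain a collection of disjoint open intervals,
called gaps, starting with the single gap $(-1,2)$. Whenever we discover a gap
$(a,b)$ and a rational $q$ such that $(a,q)$ and $(q,b)$ both have mass greater
than $\eps$, we split the gap at $q$. After the first split, every gap has mass
greater than $\eps$. So there are fewer than $1/\eps$ splitting points. Each is
determined by $i$ and its position in the enumeration, and has complexity at
most $i+K(i)+O(1)$.

We are done if $J$ contains a splitting point or a parameter of weight at least
$\eps$. Otherwise $J$ lies in a final gap, and contains finitely many
parameters, each of weight less than $\eps$, with total weight above $4\eps$.
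Some rational $q$ separates these into two sets of weight above $\eps$ each.
Their shortest programs would cause another split, a contradiction.
\end{proof}

For the lower bound we need some notation. Let $n_l$ be one plus the number of
programs of length at most $l$. For $j\geq6$, put
\[
 e_j=2^{j-2},\qquad B_j=\{l:e_j/2<l\leq e_j\},\qquad
 b_j=\sum_{l\in B_j}n_l2^{-l}.
\]
The $b_j$ are lower semicomputable, and $\sum_jb_j\leq3$ by Kraft's inequality.
Hence $b_j\leqm2^{-K(j)}$.

\begin{Lemma}\label{lem:game}
Let $\pi$ be a finite list of pairs $(j,G_j)$, with distinct integers $j\geq6$
and positive rationals $G_j$. Suppose that $b_jG_j<4^j/512$ for at least one
pair. Then there are a pair $(j,G_j)$ in $\pi$ and a rational
$\th_0\in[\frac14,\frac12]$ with
\[
 K(\th_0)\leq K(\pi)+2^{j-1}+O(j)\quad\text{and}\quad
 L(\th_0)\geqm2^{-K(\pi)}G_j.
\]
\end{Lemma}

The proof, in Appendix \ref{appC}, adapts an argument of G\'acs \cite{Gac83} on
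the tails of the a priori probability, in the game form given by Andreev
\cite{And17}.

\begin{proof}[Proof of Theorem \ref{th:worst}]
Let $K(\th_0)\leq\kappa$. We may assume $0<\th_0<1$. Let $\ell$ be one of the at
most $\kappa$ values of the sequence $(\ell_k)$, and let $J$ be the first $J_k$
with $\ell_k=\ell$. By (\ref{eq:M}), the indices with $\ell_{k-1}=\ell$
contribute at most $2^\ell M(J)$ to $\sum_k\Lambda(k)$. Put
$i=\lceil-\lb M(J)\rceil\leq\ell$. Lemma \ref{lem:net} gives
$\ell\leq i+K(i)+O(1)$, so
\[
 2^\ell M(J)\leqm2^{K(i)}\leqm\kappa\,2^{K(\lfloor\lb\kappa\rfloor)}.
\]
The last step holds because $i$ can be written with
$\lfloor\lb\kappa\rfloor+1$ bits. Theorem \ref{th:main} now gives the upper
bound in $(i)$. If $\sum_j1/f(j)<\infty$, the coding theorem yields
$2^{K(j)}=O(f(j))$, which proves one direction of $(ii)$.

For the lower bound in $(i)$, fix a rational $\eps>0$ such that
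$512\eps b_j<2^{-K(j)}$ for all $j$. Let $j=\lfloor\lb\kappa\rfloor$, and let
$\pi$ consist of the single pair $(j,\eps4^j2^{K(j)})$. A shortest program for
$j$ determines $\pi$, so $K(\pi)\leq K(j)+O(1)$. For large $\kappa$, Lemma
\ref{lem:game} provides $\th_0$ with $K(\th_0)\leq2^j\leq\kappa$ and
$L(\th_0)\geqm4^j\geqm\kappa^2$.

Finally, let $\sum_j1/f(j)=\infty$. Given $r\geq6$, compute $r'$ with
$\sum_{j=r}^{r'}1/f(j)>2^{r+11}$. Let $\pi$ list the pairs $(j,2^r4^jf(j))$ for
$r\leq j\leq r'$. The hypothesis of Lemma \ref{lem:game} holds, since otherwise
$\sum_jb_j>4$. Moreover $K(\pi)\leq2\lb r+O(1)$, with a constant depending on
$f$. For every large $r$ we thus find $j\geq r$ with
$L^*(2^j)\geqm2^rr^{-2}\,4^jf(j)$. This proves the other direction of $(ii)$.
\end{proof}

The bound that \cite{PH06} derived conditionally for incompressible binary
fractions holds for all binary fractions.

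\begin{Cor}
If $\th_0\in(0,1)$ is a binary fraction with $l$ digits, then
$L(\th_0)\leqm l+2^{K(l)}\leqm l\log^2(l+1)$.
\end{Cor}

\begin{proof}
Let $\nu(\th_0)$ be the mass of $(\th_0-2^{-l-1},\th_0+2^{-l-1})$. For fixed $l$
these intervals are disjoint. So $2^{-K(l)}\nu(\th_0)$ is a summable lower
semicomputable function on binary fractions, and
$\nu(\th_0)\leqm2^{K(l)-K(\th_0)}$. By (\ref{eq:M}),
$\sum_{k>l+2}\Lambda(k)\leq2^{K(\th_0)}\nu(\th_0)\leqm2^{K(l)}$. The other
indices and $K(\th_0)$ contribute $O(l)$ in Theorem \ref{th:main}.
\end{proof}

\section{Discussion and Conclusions}\label{secDC}

For Bernoulli classes, MDL has loss $O(1+\Kw(\th_0))$, like the Bayes mixture,
exactly when $v\sum_k\Lambda(k)$ is of that order. For a general prior, it is
not enough to know the simplest competitor at each scale. One must also know
how the competitors are spread within the scale. Kolmogorov complexity makes
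this extra information redundant, and it reduces the worst case from
exponential to essentially quadratic.

Two questions remain open. Theorem \ref{th:worst} identifies all computable
upper bounds of the stated form, but at an individual $\kappa$ it leaves a gap
of a factor $2^{K(\lfloor\lb\kappa\rfloor)}$. Also, we have treated only the
binary alphabet. Lemma \ref{lem:walk} applies to any i.i.d.\ model, whereas
Lemma \ref{lem:net} relies on the parameter being one-dimensional.

\appendix
\section{Proof of Theorem \ref{th:main}}\label{appA}

The lower bound is Theorem \ref{th:lower}, and the final assertion follows from
$vk_0\leqm1$ and (\ref{eq:Lambda}). We prove the upper bound.

The estimate $\th^x=1$ occurs only for $x=1^n$, and contributes at most
$\sum_n(1-\th_0)^2\th_0^n=v$. Now fix $k$ with $\Delta=\Delta(k)<\infty$, and
put $\delta=2^{-k}$. The loss caused by estimates in $I_k$ is
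\[
 C(k)\leq4\delta^2\sum_{n\geq1}\Prob(\th^{x_{1:n}}\in I_k).
\]

We shall choose a reference parameter $\th'\in\Theta\cap(0,1)$ with
$|\th'-\th_0|\leq\delta/8$, and put
$W_n(\th)=\ln\frac{P(x_{1:n}|\th)}{P(x_{1:n}|\th')}$. This function is concave in
$\th$ and vanishes at $\th'$. If $\th^x=\th\in I_k$, then
$W_n(\th)\geq y:=(\Kw(I_k)-\Kw(\th'))\ln2$. By (\ref{eq:dist}), one of the points
$a=\th_0\pm\delta/4$ lies between $\th'$ and $\th$, and
$|a-\th'|\geq|\th-\th'|/17$. Concavity therefore gives
\begin{equation}\label{eq:rough}
 \Prob(\th^{x_{1:n}}\in I_k)\leq\sum_{a=\th_0\pm\delta/4}
 \Prob\big(W_n(a)\geq\min\{y,y/17\}\big),
\end{equation}
where a point $a$ outside $[0,1]$ is omitted.

\medskip\noindent{\bf Case 1:} $k<k_0$. Take $\th'=\th_0$, so that
$y\geq-\Kw(\th_0)$. We have $\Expect e^{W_1(a)/2}=1-h(a,\th_0)$, and
$h(a,\th_0)\geqm\delta$ by Lemma \ref{lem:entropy}$(ii)$, since $\delta>v/16$.
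Lemma \ref{lem:walk}$(i)$ and (\ref{eq:rough}) give
$C(k)\leqm\delta(1+\Kw(\th_0))$. These indices contribute $O(1+\Kw(\th_0))$.

\medskip
From now on let $k\geq k_0$ and $\tau=v/\delta^2\geq1$. Suppose that
$\th'\in J_{k+j}$ with $j\geq3$, and that $\delta/4\leq|a-\th_0|\leq2\delta$.
Direct computation gives
\begin{align*}
 \Expect e^{W_1(a)}&=1+\frac{(\th_0-\th')(a-\th')}{\th'(1-\th')},\\
 \Expect e^{W_1(a)/2}&=1-h(a,\th')+(\th_0-\th')
 \Big(\sqrt{\tfrac a{\th'}}-\sqrt{\tfrac{1-a}{1-\th'}}\Big).
\end{align*}
In each line the last term is $O(2^{-j}/\tau)$; for the second line use
$|\sqrt u-1|\leq|u-1|$. Moreover $h(a,\th')\geqm1/\tau$. Hence there are absolute
constants $j_0\geq3$ and $\gamma\in(0,1]$ such that for $j\geq j_0$,
\begin{equation}\label{eq:moments}
 \Expect e^{W_1(a)/2}\leq e^{-\gamma/\tau}\quad\text{and}\quad
 \Expect e^{W_1(a)}\leq e^{O(2^{-j}/\tau)}.
\end{equation}
Put $g_k=\ell_{k+j_0}-\ell_{k-1}$ and $j(k)=j_0+\lceil\lb(1+\Delta)\rceil$.

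\medskip\noindent{\bf Case 2a:} $g_k\geq1$. Let $\th'$ be the simplest element
of $J_{k+j_0}$. Then $y=(\Delta-g_k)\ln2\geq-g_k$. Lemma \ref{lem:walk}$(i)$,
(\ref{eq:rough}) and (\ref{eq:moments}) give $C(k)\leqm vg_k$. By telescoping,
$\sum_kg_k\leq(j_0+1)\Kw(\th_0)$.

\medskip\noindent{\bf Case 2b:} $g_k<1$ and $\ell_{k+j(k)}\geq\ell_{k-1}+1$.
With the same $\th'$ we have $y\geq(\Delta-1)\ln2$, and the same three
estimates give $C(k)\leqm e^{-\Delta/50}$. Call $k^*$ a \emph{step} if
$\lfloor\ell_{k^*}\rfloor>\lfloor\ell_{k^*-1}\rfloor$. There are at most
$\Kw(\th_0)$ steps, and one of them satisfies $k\leq k^*\leq k+j(k)$. For this
step, $1+\Delta(k)\geq2^{k^*-k-j_0-1}$. So the indices $k$ belonging to a given
step contribute $O(1)$, and the whole case contributes $O(\Kw(\th_0))$.

\medskip\noindent{\bf Case 3:} $\ell_{k+j(k)}<\ell_{k-1}+1$. Let $\th'$ be the
simplest element of $J_{k+j(k)}$, and put $T=(1+\Delta)\tau/\gamma$. Since
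$y\geq-1$, Lemma \ref{lem:walk}$(i)$ and (\ref{eq:rough}) give
\[
 \sum_{n>T}\Prob(\th^{x_{1:n}}\in I_k)\leqm\tau e^{-\Delta}\leq\tau\Lambda(k).
\]
Now let $n\leq T$, and let $Q$ be a cell with endpoints $a<b$. If the observed
fraction $\alpha$ is outside $[a,b]$, then $W_n$ is monotone on $[a,b]$.
Otherwise its maximum is attained at $\alpha$, and
\[
 W_n(\alpha)-W_n(a)=nD(\alpha\|a)\leqm\frac{T\delta^2}{vm_k^2}\leqm1.
\]
In both cases, $\th^x\in Q$ implies
\[
 \max\{W_n(a),W_n(b)\}\geq(\Kw(Q)-\ell_{k-1})\ln2-O(1).
\]
By (\ref{eq:moments}), Lemma \ref{lem:walk}$(ii)$ applies to both endpoints with
$r=\gamma/\tau$ and $sT=O(1)$. Thus
\[
 \sum_{n\leq T}\Prob(\th^{x_{1:n}}\in Q)\leqm\tau2^{\ell_{k-1}-\Kw(Q)}.
\]
Summing over the cells yields $C(k)\leqm\delta^2\tau\Lambda(k)=v\Lambda(k)$.
The cases together prove the theorem. \qed

\section{Proof of Theorem \ref{th:conj}}\label{appB}

We use the standard device of shifted dyadic grids. For $a\in\{0,\ldots,4\}$,
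the \emph{nodes} of grid $a$ are the open intervals
$\big(\frac a5+j2^{-i},\frac a5+(j+1)2^{-i}\big)$ with integers $i\geq0$ and
$j$. They form a binary forest. A node $Y$ that is not a root has a parent $Y^+$
and a sibling $Y'$. The nodes in which a given program lies form a chain. Let
$\lambda(Y)$ be the least length of a program lying in $Y$, and let $N_c(Y)$ be
the number of programs of length $c$ lying in $Y$.

\begin{Def}
A \emph{cluster} is a triple $(Y,c,s)$, with $s\in\{2,4,8,\ldots\}$, such that
\[
 N_c(Y)\geq s\quad\text{and}\quad\lambda(Y')\leq c-s^2.
\]
Its \emph{price} is $s2^{-c}$. It \emph{borders} the programs that lie in $Y'$.
\end{Def}

Being a cluster and bordering a program are c.e.\ properties. In the next two
lemmata the grid is fixed. The first makes a selection of clusters with
hindsight, and the second makes the selection effective.

\begin{Lemma}\label{lem:offline}
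There are an integer $C$ and a set $\mathcal G$ of clusters of finite total
price such that each program $p$ is bordered by at most $C|p|$ clusters outside
$\mathcal G$.
\end{Lemma}

\begin{proof}
We put three kinds of clusters into $\mathcal G$.

First, take those with $\lambda(Y)\leq c-2\lb s$. Fix $c$ and $s$, and let $H$
be the set of programs of length at most $c-2\lb s$. Both $Y$ and $Y'$ contain a
program from $H$. The chains of the programs in $H$ branch at no more than $|H|$
nodes, so there are at most $2|H|$ such $Y$. The total price is at most
\[
 \sum_s2s\sum_p\sum_{c\geq|p|+2\lb s}2^{-c}\leq\sum_s\frac4s=4.
\]

Among the other clusters, those with given $c$ and $s$ have disjoint nodes.
Indeed, $Y_2\subsetneq Y_1$ would imply $Y_2'\subset Y_1$, hence
$\lambda(Y_1)\leq c-s^2\leq c-2\lb s$. Second, take from these the clusters with
$N_c(Y)>s^{3/2}$. Each has price at most $s^{-1/2}N_c(Y)2^{-c}$. By disjointness
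and Kraft's inequality, their total price is at most $\sum_ss^{-1/2}<\infty$.

Call the remaining clusters \emph{tight}. They satisfy
\begin{equation}\label{eq:tight}
 \lambda(Y)\leq c<\lambda(Y)+2\lb s\quad\text{and}\quad N_c(Y)\leq s^{3/2}.
\end{equation}
A node is \emph{$c$-maximal} if it is maximal under inclusion among the nodes of
tight clusters with second entry $c$. Third, take all clusters $(Z,c,s)$ with
$Z$ $c$-maximal. For given $Z$ and $c$, their prices sum to at most
$2N_c(Z)2^{-c}$. The $c$-maximal nodes are disjoint, so the total price is at
most $2$.

Let $(Y,c,s)\notin\mathcal G$ border $p$. Then $Y\subsetneq Z$ for some
$c$-maximal $Z$, and $p$ lies in $Y'\subset Z$. We count these clusters for a
fixed node $Z$ on the chain of $p$. Put $u=\lambda(Z)-\lambda(Z^+)$. Every tight
cluster $(Z,c,t)$ satisfies
\[
 \lambda(Z^+)\leq c-t^2<\lambda(Z)+2\lb t-t^2\leq\lambda(Z)-t^2/2,
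\]
so $t^2\leq2u$. By (\ref{eq:tight}), $Z$ is $c$-maximal for at most
$\lceil\lb2u\rceil$ values of $c$, and for each of them
$N_c(Z)\leq(2u)^{3/4}$. The siblings of the nodes on the chain of $p$ are
pairwise disjoint, and for given $Y$ and $c$ there are at most $N_c(Y)$ choices
of $s$. So $Z$ accounts for at most $(2u)^{3/4}\lceil\lb2u\rceil=O(u)$ clusters.
Along the chain of $p$, the differences $u$ sum to at most $|p|$.
\end{proof}

\begin{Lemma}\label{lem:online}
There is a c.e.\ set $\mathcal F$ of clusters of finite total price such that
each program $p$ is bordered by fewer than $2C|p|$ clusters outside
$\mathcal F$.
\end{Lemma}

\begin{proof}
We use the pricing method of Bar-Yehuda and Even \cite{BE81}. Each cluster has a
deposit, initially zero, and enters $\mathcal F$ when the deposit reaches its
price. Enumerate all pairs consisting of a program $p$ and a set of $2C|p|$
clusters bordering it. If no member of the set is in $\mathcal F$ yet, raise all
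their deposits by the same amount, until one of them enters $\mathcal F$. In the
end every such set meets $\mathcal F$, as required.

By Lemma \ref{lem:offline}, at least half of each payment goes to clusters in
$\mathcal G$. No deposit exceeds its price. So the sum of all deposits, and with
it the total price of $\mathcal F$, is at most twice that of $\mathcal G$.
\end{proof}

Let $\mathcal F$ now be the union of these sets over the five grids, and let
$z_Y$ be the midpoint of $Y$. If $z_Y\in[0,1]$, the coding theorem gives
\begin{equation}\label{eq:centre}
 \sum_{c,s:\,(Y,c,s)\in\mathcal F}s2^{-c}\leqm2^{-K(z_Y)}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:conj}]
By Theorem \ref{th:main} and (\ref{eq:Lambda}), it suffices to show that
$\sum_{k\geq k_0}\Lambda(k)\leqm K(\th_0)+\sum_k2^{-\Delta(k)}$. Let $p_0$ be a
shortest program for $\th_0$. Call $k\geq k_0$ \emph{bad} if
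$\ell_{k+5}>\ell_{k-6}$, or if $p_0$ is bordered by a cluster outside
$\mathcal F$ whose node has length between $2^{-k-2}$ and $2^{-k+3}$. Since
complexities are integers, and by Lemma \ref{lem:online}, there are
$O(K(\th_0))$ bad indices. Each contributes $O(1)$. It remains to prove, for the
other $k\geq k_0$ with $\Delta=\Delta(k)<\infty$, that
\begin{equation}\label{eq:good}
 \Lambda(k)\leqm\sum_{|k'-k|\leq5}2^{-\Delta(k')}.
\end{equation}

Put $\delta=2^{-k}$ and $\ell=\ell_{k-6}=\ell_{k+5}$. Let $Q$ be a cell that meets
$\Theta$, with simplest element $\th_Q$. The endpoints of the nodes of length
$2^{-i}$, taken over all five grids, are spaced $2^{-i}/5$ apart, and no real is
an endpoint in two different grids. Hence each of the following fails in at most
one grid:
\begin{itemize}
\item the closure of $J_{k-1}$ is contained in a node of length $16\delta$;
\item the closure of $J_{k+5}$ is contained in a node $X$ of length $\delta/4$;
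\item $\th_Q$ is not an endpoint of any node.
\end{itemize}
Choose a grid in which all three hold. By (\ref{eq:dist}), $\th_Q\notin X$. So
$\th_Q$ belongs to a node $Y$ of length between $\delta/4$ and $8\delta$ whose
sibling $Y'$ contains $J_{k+5}$. Assign $Q$ to $Y$. Since $\th_0\in Y'$, the node
$Y$ is determined by its grid and its length, so at most $30$ nodes are used.
For each of them, $p_0$ lies in $Y'$, and $\lambda(Y')\leq\ell$.

Let $r(Y,c)$ be the number of cells assigned to $Y$ with $K(\th_Q)=c$. It is
zero unless $c\geq\ell+\Delta$, and
\[
 \Lambda(k)=\sum_Y\sum_cr(Y,c)2^{\ell-c}.
\]
The terms with $r(Y,c)<8$ sum to $O(2^{-\Delta})$. If $r(Y,c)\geq8$, let $s$ be
the largest power of two not exceeding $r(Y,c)/4$. From $r(Y,c)\leq2m_k$ we get
$m_k\geq4$ and
\[
 s^2\leq m_k^2/4\leq(m_k-1)^2-1<\Delta\leq c-\lambda(Y').
\]
So $(Y,c,s)$ is a cluster bordering $p_0$. As $k$ is not bad, it belongs to
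$\mathcal F$.

The midpoint $z_Y$ has distance between $\delta/8$ and $12\delta<v$ from
$\th_0$. By (\ref{eq:dist}) it lies in some $I_{k'}$ with $|k'-k|\leq5$, and then
$\ell_{k'-1}=\ell$. Using $r(Y,c)<8s$ and (\ref{eq:centre}), we conclude that
\[
 \sum_{c:\,r(Y,c)\geq8}r(Y,c)2^{\ell-c}\leqm2^{\ell-K(z_Y)}
 \leq2^{-\Delta(k')}.
\]
This proves (\ref{eq:good}).
\end{proof}

\section{Proof of Lemma \ref{lem:game}}\label{appC}

We construct an increasing sequence of rationals with rapidly shrinking gaps. It
advances only when short programs have spoiled its current term as an example of
large loss. There are too few short programs to do this every time.

Let $E$ be the largest $e_j$ for $j$ in $\pi$, and put $N=4^E$,
$\rho_t=2^{-(E+8)t}$ and $q_1=\frac14$. We consider only the programs of length
at most $E$, of which there are at most $2^E$.

\medskip\noindent{\bf The construction.}
Stage $t$, for $t=1,\ldots,N$, begins with $q_t$ already defined. During the
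stage we run all programs in parallel. A program not caught earlier is
\emph{caught} as soon as it lists an interval of length at most $\rho_{t+1}$.
Let $s_l$ be the latest stage so far in which a program of length at most $l$
was caught, or $0$ if there is none. Put $a_l=\max\{0,t-s_l-1\}$. The stage ends
as soon as
\begin{equation}\label{eq:test}
 \sum_{l\in B_j}2^la_l\leq G_jN
\end{equation}
holds for every $j$ in $\pi$ such that $N4^{-e_j}$ divides $t$. We then choose a
rational $q_{t+1}\in[q_t+\rho_t,q_t+2\rho_t]$ at distance more than
$27\rho_{t+1}$ from the intervals by which programs were caught in this stage.
This is possible because the excluded closed set has length at most
$55\cdot2^E\rho_{t+1}<\rho_t$. The construction is computable from $\pi$, and
\begin{equation}\label{eq:gaps}
 \rho_t\leq q_T-q_t\leq3\rho_t\quad\text{for }t<T.
\end{equation}

\medskip\noindent{\bf Some stage does not end.}
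Suppose that all $N$ stages end. Fix $j$ in $\pi$ and $l\in B_j$, and put
$u=N/(4n_l)$. Consider the $4^{e_j}$ stages $t$ divisible by $N4^{-e_j}$. If
$a_l<u$ at the end of stage $t$, then $s_l\leq t<s_l+u+1$. Since $s_l$ takes at
most $n_l$ values, this happens for at most
\[
 n_l\big(u4^{e_j}/N+2\big)=4^{e_j}/4+2n_l\leq4^{e_j}/2
\]
of these stages. Here we used $n_l\leq2^{e_j}+1$ and $e_j\geq16$. So the average
of $a_l$ over these stages is at least $N/(8n_l)$. Averaging (\ref{eq:test}) and
applying the Cauchy-Schwarz inequality gives
\[
 G_j\geq\frac18\sum_{l\in B_j}\frac{2^l}{n_l}\geq\frac{|B_j|^2}{8b_j}
 =\frac{4^j}{512b_j}
\]
for every $j$ in $\pi$. This contradicts the hypothesis.

\medskip\noindent{\bf The loss at that stage.}
Let stage $T$ never end, and put $\th_0=q_T\in[\frac14,\frac12]$. The numbers
$s_l$ and $a_l$ eventually stabilize, and we now use their final values. These
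violate (\ref{eq:test}) for some $j$ such that $N4^{-e_j}$ divides $T$. Given
$\pi$ and $j$, the number $T$ can be specified with $2e_j=2^{j-1}$ bits. This
proves the bound on $K(\th_0)$. Similarly,
\[
 K(q_t)\leq K(\pi)+\lb N+O(1)\quad\text{for }t\leq T.
\]

For $t<T$, define $k(t)$ by $q_t\in I_{k(t)}$. By (\ref{eq:dist}) and
(\ref{eq:gaps}), $\rho_t/2\leq2^{-k(t)}\leq12\rho_t$. So the indices $k(t)$ are
distinct and at least $k_0$, and $J_{k(t)-1}$ lies within $24\rho_t$ of $\th_0$.

Let $l\in B_j$ and $s_l<t<T$, and let $\th$ have complexity at most $l$. A
shortest program for $\th$ lists arbitrarily short intervals. Since stage $T$
runs forever, this program is caught, in some stage $s\leq s_l$. By the choice of
$q_{s+1}$ and (\ref{eq:gaps}),
\[
 |\th-\th_0|>27\rho_{s+1}-3\rho_{s+1}\geq24\rho_t.
\]
Thus $\th\notin J_{k(t)-1}$. We have shown that $\ell_{k(t)-1}>l$ for each of the
$a_l$ values of $t$ with $s_l<t<T$. Since $2^\ell\geq\sum_{0\leq l<\ell}2^l$ for
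every natural number $\ell$,
\[
 \sum_{t<T}\Lambda(k(t))\geq\sum_{t<T}2^{\ell_{k(t)-1}-K(q_t)}
 \geqm\frac{2^{-K(\pi)}}N\sum_{l\in B_j}2^la_l>2^{-K(\pi)}G_j.
\]
As $v\geq\frac3{16}$, Theorem \ref{th:lower} completes the proof. \qed

\end{document}
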